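\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\hb}{\hbar}
\newcommand{\ls}{\lesssim}
\newcommand{\na}{\nabla}
\newcommand{\pl}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\FS}{\mathfrak S}
\newcommand{\CB}{\mathcal B}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z^\sigma_\hbar}
\newcommand{\CN}{\mathcal N}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\Wig}{\operatorname{Wig}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
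\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[The semi-classical Hartree equation with Riesz interactions]{Uniform dispersion and modified scattering for the semi-classical Hartree equation with Coulomb and Riesz interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the three-dimensional Hartree equation for density operators with an interaction of type $|x|^{-a}$. For every $0<a<2$, we prove that the density of a small nonnegative solution decays like $t^{-3}$, with a smallness condition and constants independent of $\hb\in(0,1]$. The sign condition is not needed when $a<3/2$. The data are measured only in the norm used for the free flow, with the sharp range of weights and without commutators. In the whole long-range regime $0<a\le1$, which includes the Coulomb interaction, we also prove modified scattering uniformly in $\hb$, and we show that the modified scattering states converge to those of the Vlasov equation. The main tool is a frequency-by-frequency energy estimate on shrinking balls.
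\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setup of the problem}
Let $\hb\in(0,1]$ and $p=-i\hb\na$. We study the Hartree equation
\begin{equation}\label{NLH}\tag{NLH}
i\hb\pl_t\gamma=\big[\tfrac12p^2+w*\rho^\hb(\gamma),\gamma\big],\qquad\gamma(0)=\gamma_0,
\end{equation}
for self-adjoint trace class operators on $L^2(\R^3)$. The density $\rho^\hb(A)\in L^1$ is defined by $\int g\,\rho^\hb(A)=(2\pi\hb)^3\Tr(gA)$ for $g\in L^\infty$. We assume that
\begin{equation}\label{A}\tag{$\mathbf A_a$}
w\in C^3(\R^3\setminus\{0\};\R),\qquad|\pl^\alpha w(x)|\le C|x|^{-a-|\alpha|}\quad\text{for }|\alpha|\le3.
\end{equation}
The model is $w=\pm|x|^{-a}$. It is long-range if $a\le1$, and $a=1$ is the Coulomb case.

For $\hb=1$ and rank-one data, small solutions of the long-range problem were studied by Hayashi and Naumkin \cite{HN1,HN2}, and modified wave operators were constructed by Ginibre and Velo \cite{GV}. Huang and Xie \cite{HX} recently proved modified scattering for $0<a\le1/2$ when $u_0\in H^1$ and $\jb x^nu_0\in L^2$ with $n\ge\lfloor1/a\rfloor+2$. Operators of infinite rank with the Coulomb interaction were treated by Nguyen and You \cite{NY}, again for $\hb=1$.

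Estimates that are uniform in $\hb$ are more recent. Hadama and Hong \cite{HH1} obtained them for $1<a<5/3$ and proved the weak convergence of the scattering states as $\hb\to0$. For regular data they later obtained strong convergence with a remainder $O(\hb^2)$ in the same range \cite{HH2}. See \cite{Sm} for the related problem at positive density. The work closest to this paper is that of Hadama \cite{H}. It proves uniform $t^{-3}$ decay of the density when $w\in C^3(\R^3)$ and $|\pl^\alpha w|\ls\jb x^{-1-|\alpha|}$, for data small in a norm $\mathcal X^\sigma_\hb$ that contains weighted single and double commutators with $x/\hb$ and $\na$. Three problems are left open there: the Coulomb singularity, the uniformity in $\hb$ of the modified scattering, and the semi-classical limit of the modified scattering states. We treat all three, for all long-range exponents and without commutator assumptions.

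\subsection{Main results}
Write $\|A\|_{\FS^r_\hb}=(2\pi\hb)^{3/r}\|A\|_{\FS^r}$ for the scaled Schatten norms and $\|A\|_\CB$ for the operator norm. Set
\[
\|A\|_{\CZ}:=\|A\|_{\FS^1_\hb}+\|\jb x^\sigma A\jb x^\sigma\|_\CB+\|\jb p^\sigma A\jb p^\sigma\|_\CB .
\]
Let $U_V(t,s)$ be the propagator of $i\hb\pl_tu=(\frac12p^2+V(t))u$, and put $U_V(t)=U_V(t,0)$ and $\CU(t)=U_0(t)$. A \emph{solution} of \eqref{NLH} is a map $\gamma\in C([0,\infty);\FS^1)$ such that $\rho^\hb(\gamma)\in L^\infty_{\rm loc}([0,\infty);L^\infty)$ and $\gamma(t)=U_V(t)\gamma_0U_V(t)^*$ with $V=w*\rho^\hb(\gamma)$.

\begin{theorem}[Uniform decay]\label{T1}
Let $0<a<2$ and $\sigma>3/2$, and assume \eqref{A}. There exist $\varepsilon_0,C>0$ with the following property. Let $\hb\in(0,1]$, and let $\gamma_0$ be self-adjoint with $\|\gamma_0\|_{\CZ}\le\varepsilon_0$. If $a\ge3/2$, assume also that $\gamma_0\ge0$. Then \eqref{NLH} has a unique global solution, and
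\begin{equation}\label{main}
\sup_{t\ge0}\Big\{\|\rho^\hb(\gamma(t))\|_{L^1}+\jb t^3\|\rho^\hb(\gamma(t))\|_{L^\infty}\Big\}\le C\|\gamma_0\|_{\CZ}.
\end{equation}
\end{theorem}

Now let $0<a\le1$. Given the potential $V$, put $W(t,q)=V(t,tq)$. Let $S_N$ be a smooth cutoff to frequencies $\ls N$ (see Section \ref{S2}), and let $\phi$ solve
\begin{equation}\label{HJ}
\pl_t\phi+\frac{|\na\phi|^2}{2t^2}+S_{\sqrt t}W=0\quad(t\ge1),\qquad\phi(1)=0.
\end{equation}
With the unitary operator $\CT(t)\psi(x)=(it)^{-3/2}e^{i|x|^2/(2\hb t)}\psi(x/t)$, define the profile
\[
\Gamma(t):=e^{-i\phi(t)/\hb}\,\CT(t)^*\gamma(t)\CT(t)\,e^{i\phi(t)/\hb}.
\]
For $a>1/2$ we also consider the Dollard profile, which is the one used in \cite{H}:
\[
\Gamma_D(t):=e^{i\Theta(t,p)/\hb}\,\CU(t)^*\gamma(t)\CU(t)\,e^{-i\Theta(t,p)/\hb},\qquad\Theta(t,v):=\int_0^tV(\tau,\tau v)\,d\tau.
\]
The Wigner transform $\Wig[A](x,v)=\int A(x+\frac y2,x-\frac y2)e^{-iv\cdot y/\hb}dy$ is unitary from $\FS^2_\hb$ onto $L^2(\R^6)$.

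\begin{theorem}[Uniform modified scattering]\label{T2}
Let $0<a\le1$, and let $(\gamma_0^\hb)_{\hb\in(0,1]}$ be data as in Theorem \ref{T1}.
\begin{enumerate}
\item For each $\hb$, the profile $\Gamma^\hb(t)$ converges in $\FS^1$ to some $\Gamma^\hb_+$ as $t\to\infty$.
\item For each $\varphi\in\mathcal S(\R^6)$, we have $\sup_\hb\big|\int\varphi\Wig[\Gamma^\hb(t)-\Gamma^\hb_+]\big|\le C_\varphi t^{-a/2}$.
\item If $\{\Wig[\gamma_0^\hb]\}_\hb$ is relatively compact in $L^2(\R^6)$, then $\sup_\hb\|\Gamma^\hb(t)-\Gamma^\hb_+\|_{\FS^2_\hb}\to0$.
\end{enumerate}
If $a>1/2$, then (1) and (3) also hold for $\Gamma_D^\hb$.
\end{theorem}

The classical counterpart of \eqref{NLH} is the Vlasov equation
\begin{equation}\label{Vl}
\pl_tf+v\cdot\na_xf-\na V\cdot\na_vf=0,\qquad V=w*\textstyle\int f\,dv.
\end{equation}
We call $f$ a \emph{Lagrangian solution} if $\int|f|dv\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$ and $f$ is transported by the flow of $(v,-\na V)$. With $\phi$ and $\Theta$ built from its own potential, its profiles are
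\[
F(t,q,\eta):=f\Big(t,tq,q+\frac{\eta+\na\phi(t,q)}t\Big),\qquad F_D(t,x,v):=f\big(t,x+tv+\na\Theta(t,v),v\big).
\]

\begin{theorem}[Limit of the modified scattering states]\label{T3}
Let $0<a\le1$ and $\hb_n\to0$. Let $\gamma_0^{\hb_n}$ be data as in Theorem \ref{T1} with $\Wig[\gamma_0^{\hb_n}]\wk f_0$ in $L^2(\R^6)$. Then \eqref{Vl} has a unique Lagrangian solution $f$ with datum $f_0$. It satisfies $\|\int f(t)dv\|_{L^\infty}\le C\varepsilon_0\jb t^{-3}$, and $F(t)$ converges in $L^2$ to some $F_+$. Moreover,
\[
\Wig[\gamma^{\hb_n}(t)]\wk f(t)\ \text{ for all }t\ge0,\qquad\Wig[\Gamma_+^{\hb_n}]\wk F_+\qquad\text{in }L^2(\R^6).
\]
If the data converge strongly in $L^2$, then
\[
\sup_{t\ge1}\|\Wig[\Gamma^{\hb_n}(t)]-F(t)\|_{L^2}+\|\Wig[\Gamma_+^{\hb_n}]-F_+\|_{L^2}\to0.
\]
If $a>1/2$, the same statements hold for $\Gamma_D$, $F_D$ and their limits.
\end{theorem}

\begin{remark}
The interactions of \cite{H} satisfy \eqref{A} with $a=1$, and $\|\cdot\|_{\mathcal X^\sigma_\hb}$ dominates $\|\cdot\|_{\CZ}$. Hence Theorem \ref{T1} contains the main theorem of \cite{H}. A bound in $\mathcal X_\hb^\sigma$ controls $\Wig[\gamma_0^\hb]$ in $H^1\cap\jb{(x,v)}^{-1}L^2$, so Theorem \ref{T2}(3) applies to the data of \cite{H}. Theorem \ref{T1} also raises the upper limit $5/3$ of \cite{HH1,HH2} to $2$ for nonnegative data.
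\end{remark}

\begin{remark}
For $\sigma\le2$, the operators $\varepsilon\mathbf 1(p^2+|x|^2\le1)$ have norm $O(\varepsilon)$ in $\CZ$, uniformly in $\hb$. Since $\varepsilon$ can be moved into $w$, our results cover such Slater determinants at weak coupling. They are unbounded in $\mathcal X^\sigma_\hb$, because their classical limit is an indicator function.
\end{remark}

\begin{remark}[Sharpness]
The condition $\sigma>3/2$ is necessary already at $t=0$: take $\gamma_0=\varepsilon|u\rangle\langle u|$ with $u\in H^{3/2}$ unbounded and compactly supported. For $a\le1$ and $0\ne\gamma_0\ge0$, the rate $t^{-3}$ is attained, since $t^3\rho^\hb(\gamma(t))(t\,\cdot)=\rho^\hb(\Gamma(t))$ has a nonzero limit in $L^1$. The endpoint $a=0$ is excluded for a reason. The derivatives of $w=\log\jb x$ satisfy \eqref{A} with $a=0$, but a nonzero nonnegative solution with finite conserved energy has bounded potential energy, so its density cannot tend to $0$ uniformly.

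We do not treat $a\ge2$, where a bounded density no longer gives a bounded force. We do not know whether the sign condition for $a\ge3/2$ can be dropped. We claim no explicit rate in Theorems \ref{T2}(3) and \ref{T3}.
\end{remark}

\subsection{Difficulties of the problem}
As in \cite{HH1,H}, the formula $\gamma=U_V\gamma_0U_V^*$ reduces the problem to a linear estimate for $U_V$. In \cite{H}, that estimate requires bounds on derivatives of the density, and this is where the commutators enter. Here we only know that the density lies in $L^1\cap L^\infty$. For the Coulomb interaction, $\na^2V$ may then be unbounded, and the classical flow need not be Lipschitz.

A second difficulty appears for $a\le1/2$. After the phase correction, our global energy estimate in $H^\sigma$ has an integrable coefficient only if $\sigma<1+a$, whereas the Sobolev embedding needs $\sigma>3/2$.

\subsection{Ideas and novelties of the proof}
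We put only the frequencies $\ls\sqrt t$ of $W$ into the phase. The force of the remaining part is integrable in time. Since commuting a potential with a frequency cutoff gains a factor $\hb$, this is enough for uniformity in $\hb$.

To overcome the second difficulty, we observe that in the variable $q=x/t$ a wave of frequency $N$ travels only a distance $\hb N/t$, relative to the drift, after time $t$. We therefore measure it in $L^2$ on balls of about that radius (Section \ref{S4.1}). These local norms still control the supremum, and they are much less affected by the roughness of $W$. This is the main new step. For $a\ge3/2$ we use instead a local smoothing estimate that is uniform in $\hb$.

Several ingredients come from earlier work. Hamilton--Jacobi phases in the position variable go back to Yafaev \cite{Y}, and to \cite{GV} for the Hartree equation. Huang and Xie \cite{HX} use such a phase with a potential regularized at frequency $\sqrt t$, for both the Hartree and the Vlasov--Riesz equation; for smoother data they also expand it explicitly. On the classical side, see \cite{BD,HP} for decay and modified scattering. Schaeffer \cite{Sc} removed the smallness of derivatives for the Vlasov--Poisson system. Cavanagh \cite{Ca} treated discontinuous data for the Vlasov--Hartree system, and upgraded weak convergence by measure preservation, as we do. Our limiting argument follows the scheme of Lions and Paul \cite{LP}, the uniqueness argument for \eqref{Vl} is a variant of Loeper's \cite{Lo}, and local smoothing is classical \cite{CS}.

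\subsection{Structure of this paper}
Section \ref{S2} contains notation and potential estimates. In Section \ref{S3} we construct the phase and localize the equation in frequency. Section \ref{S4} proves the linear dispersive estimates, and Section \ref{S5} studies the modified wave operators. The main theorems are proved in Section \ref{S6}.

\section{Preliminaries}\label{S2}
\subsection{Definitions and notations}
Implicit constants depend only on $w,a,\sigma$; other dependences are shown by subscripts. We write $\|\cdot\|_r$ for the $L^r$ norm and $\ell=\log(e+t)$. Since $\|\cdot\|_{\CZ}$ increases with $\sigma$, we may assume that
\begin{equation}\label{sig}
\tfrac32<\sigma\le2,\qquad\sigma\le3-a\ \text{ if }a<\tfrac32,\qquad\sigma<\tfrac72-a\ \text{ if }a\ge\tfrac32.
\end{equation}

Fix a radial $\chi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $N>0$ set $S_N=\chi(-i\na/N)$, $P_N=S_N-S_{N/2}$ and $\psi_N=P_N\psi$. Recall that $\|(1-S_N)g\|_r\ls N^{-k}\|\na^kg\|_r$. Let $\DD=\{2^k/\hb:k\ge1\}$ and
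\[
\|\psi\|_{B^\sigma}:=\|\psi\|_2+\sup_{N\in\DD}(\hb N)^\sigma\|\psi_N\|_2\ls\|\jb p^\sigma\psi\|_2.
\]
We write $\|\cdot\|_{B^\sigma_J}$ when the weight is replaced by $\min(\hb N,J)^\sigma$. This norm is equivalent to the $L^2$ norm, and it increases to $\|\cdot\|_{B^\sigma}$ as $J\to\infty$. Bernstein's inequality gives
\begin{equation}\label{Bern}
\|\psi\|_\infty+\sup_{y\ne0}|y|^{3/2-\sigma}\|\psi(\cdot+\hb y)-\psi\|_\infty\ls\hb^{-3/2}\|\psi\|_{B^\sigma}.
\end{equation}

For $0<r\le\infty$ let $\|g\|_{[r]}=\sup_z\|g\|_{L^2(|x-z|<r)}$. This norm is translation invariant, increases with $r$, and satisfies $\|g\|_{[2r]}\ls\|g\|_{[r]}$. We have
\begin{equation}\label{loc}
\|k*g\|_{[r]}\le\|k\|_1\|g\|_{[r]},\qquad\|g\|_{[r]}\ls\min\{\|g\|_2,r^{3/2}\|g\|_\infty\},\qquad\|\psi_N\|_\infty\ls N^{3/2}\|\psi_N\|_{[1/N]}.
\end{equation}
For the last bound, write $\psi_N=S_{2N}\psi_N$ and sum over cubes of side $1/N$.

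\subsection{Density functions}
Let $A$ be a bounded operator on $L^2$ that maps $L^2$ boundedly into the bounded continuous functions. Then $Ag(x)=\langle k_x,g\rangle$ with $\|k_x\|_2\le\|A\|_{L^2\to L^\infty}$. For $B\in\CB$, the operator $ABA^*$ has the kernel $\langle k_x,Bk_{x'}\rangle$. If it is of trace class, then
\begin{equation}\label{dens}
\rho^\hb(ABA^*)(x)=(2\pi\hb)^3\langle k_x,Bk_x\rangle,\qquad\|\rho^\hb(ABA^*)\|_\infty\le(2\pi\hb)^3\|A\|_{L^2\to L^\infty}^2\|B\|_\CB.
\end{equation}
Indeed, $g_1A$ and $g_2A$ are Hilbert--Schmidt for real $g_1,g_2\in C_c$, so the trace of $g_1ABA^*g_2$ can be computed from the kernels.

\subsection{Bounds of potentials}
Let $R\in(0,1]$ be a small constant depending only on $w,a,\sigma$. Let $\CY$ be the set of weakly continuous real-valued maps $\varrho:[0,\infty)\to L^2$ with
\[
\|\varrho(t)\|_1+\jb t^3\|\varrho(t)\|_\infty\le R\qquad\text{for all }t\ge0.
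\]
In Sections \ref{S2}--\ref{S5} we take $\varrho\in\CY$, $V=w*\varrho$ and $W(t,q)=V(t,tq)$. Both $w$ and $\na w$ lie in $L^{r_1}+L^{r_2}$ for some $1<r_1,r_2<\infty$. Hence $V$ and $\na V$ are bounded and jointly continuous. Put $\mu(h)=h\log(e+1/h)$, which is increasing and concave.

\begin{lemma}\label{pot}
For $N>0$ and $t>0$,
\begin{equation}\label{potb}
\begin{aligned}
\|V\|_{W^{1,\infty}}&\ls R,&\|(1-S_N)V\|_\infty&\ls RN^{a-3},\\
\|W\|_{W^{1,\infty}}&\ls R\jb t^{-a},&\|(1-S_N)W\|_\infty&\ls R\jb t^{-a}N^{a-3}.
\end{aligned}
\end{equation}
If $a\le1$, then $\na V\in L^\infty_tH^1_{\rm loc}$ and
\begin{equation}\label{ll}
\int|\na w(x-y)-\na w(x-y')||g(x)|\,dx\ls\|g\|_{L^1\cap L^\infty}\,\mu(|y-y'|).
\end{equation}
In particular $\na V$ is log-Lipschitz, and $|\na W(t,q)-\na W(t,q')|\ls t^{-a}\mu(|q-q'|)$ for $t\ge1$.
\end{lemma}
\begin{proof}
The function $w\chi(N\cdot)$ has $L^1$ norm $O(N^{a-3})$. The third derivatives of $w(1-\chi(N\cdot))$ have $L^1$ norm $O(N^a)$. Thus $\|(1-S_N)w\|_1\ls N^{a-3}$. This gives the bounds for $V$, and those for $W$ when $t\le1$. For $t\ge1$, write $W=t^{-a}w_t*\varrho_t$ with $w_t=t^aw(t\,\cdot)$ and $\varrho_t=t^3\varrho(t,t\,\cdot)$. Here $w_t$ satisfies \eqref{A} with the same constant, and $\|\varrho_t\|_{L^1\cap L^\infty}\le R$, so the same argument applies.

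The $L^1$ bound also gives $|\widehat w(\xi)|\ls|\xi|^{a-3}$ for $\xi\neq0$. If $a\le1$, then $\na^2(1-S_1)V\in L^2$, while $S_1V$ is smooth. For \eqref{ll} we may assume that $h=|y-y'|\le1/2$. The regions $|x-y|\le2h$, $2h\le|x-y|\le1$ and $|x-y|\ge1$ contribute $O(h\|g\|_\infty)$, $O(\mu(h)\|g\|_\infty)$ and $O(h\|g\|_1)$, respectively.
\end{proof}

\section{Phase correction and frequency localization}\label{S3}
\subsection{The phase}
\begin{lemma}\label{phase}
Let $a\le1$. Then \eqref{HJ} has a global solution, smooth in $q$, with $\|\na\phi\|_{W^{1,\infty}}\ls t^{1-a}\ell^2$. The coefficients $b=t^{-2}\na\phi$ and $Q=(1-S_{\sqrt t})W$ satisfy
\begin{equation}\label{coef}
\begin{aligned}
\|b\|_{W^{1,\infty}}&\ls t^{-1-a}\ell^2,&\|\na^3b\|_\infty&\ls t^{-(1+a)/2},\\
\|Q\|_{W^{1,\infty}}&\ls t^{-1-a/2},&\|(1-S_N)Q\|_\infty&\ls t^{-a}\max(N,\sqrt t)^{a-3}.
\end{aligned}
\end{equation}
\end{lemma}
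\begin{proof}
Let $W^\flat=S_{\sqrt t}W$. Summing $\|P_NW\|_\infty\ls Rt^{-a}N^{a-3}$ over dyadic $N$ gives the bounds for $Q$, and also
\[
\|W^\flat\|_{W^{2,\infty}}\ls Rt^{-a}\ell,\qquad\|\na^3W^\flat\|_\infty\ls Rt^{-a/2},\qquad\|\na^4W^\flat\|_\infty\ls Rt^{(1-a)/2}.
\]
The method of characteristics gives a solution as long as $\na^2\phi$ stays bounded. With $D_t=\pl_t+b\cdot\na$, we have $D_t\na\phi=-\na W^\flat$ and
\begin{align*}
|D_t\na^j\phi|&\ls t^{-2}|\na^2\phi||\na^j\phi|+|\na^jW^\flat|\qquad(j=2,3),\\
|D_t\na^4\phi|&\ls t^{-2}|\na^2\phi||\na^4\phi|+t^{-2}|\na^3\phi|^2+|\na^4W^\flat|.
\end{align*}
As long as $\int_1^t\tau^{-2}\|\na^2\phi\|_\infty d\tau\le1$, Gr\"onwall's inequality yields $\|\na\phi\|_{W^{1,\infty}}\ls Rt^{1-a}\ell^2$. The integral is then $O(R)$, so for small $R$ the solution is global. Applying Gr\"onwall's inequality twice more, we get $\|\na^3\phi\|_\infty\ls t^{1-a/2}$ and $\|\na^4\phi\|_\infty\ls t^{(3-a)/2}$.
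\end{proof}

Let $u(t)=U_V(t)u_0$. By direct computation, each of the following functions $\psi$ solves
\begin{equation}\label{E}
\pl_t\psi+b\cdot\na\psi+\tfrac12(\dv b)\psi-\tfrac{i\hb\kappa}2\Delta\psi+\tfrac i\hb Q\psi=0,
\end{equation}
and has constant $L^2$ norm:
\begin{enumerate}
\item[(a)] $\psi=u$, with $(\kappa,b,Q)=(1,0,V)$;
\item[(b)] $\psi=\CT(t)^*u$ for $t>0$, with $(\kappa,b,Q)=(t^{-2},0,W)$;
\item[(c)] $\psi=e^{-i\phi/\hb}\CT(t)^*u$ for $t\ge1$ and $a\le1$, with $\kappa=t^{-2}$ and $b,Q$ as in Lemma \ref{phase}.
\end{enumerate}
In (b) and (c) we have $\|u(t)\|_\infty=t^{-3/2}\|\psi(t)\|_\infty$. If $\mathcal F_\hb$ is the unitary Fourier transform with kernel $(2\pi\hb)^{-3/2}e^{-iq\cdot x/\hb}$, then
\begin{equation}\label{MDFM}
\CU(t)=\CT(t)\,\mathcal F_\hb\,e^{i|x|^2/(2\hb t)}.
\end{equation}

\subsection{The localized equation}
For $N\in\DD$ and a coefficient $g$, write $g^<=S_{N/8}g$ and $g^>=g-g^<$. Put $\widetilde\psi_N=(S_{4N}-S_{N/8})\psi$, which is the sum of the $\psi_M$ over dyadic $M$ with $N/4\le M\le4N$. Set
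\[
e_N:=N\|b^>\|_\infty+\|\na b^>\|_\infty+\hb^{-1}\|Q^>\|_\infty.
\]

\begin{lemma}\label{LP}
If $\psi\in C_tL^2$ solves \eqref{E} and $N\in\DD$, then
\begin{equation}\label{EN}
\pl_t\psi_N+b^<\cdot\na\psi_N-\tfrac{i\hb\kappa}2\Delta\psi_N+\tfrac i\hb Q^<\psi_N=-F_N,
\end{equation}
where, for all $0<r\le\infty$,
\begin{equation}\label{FN}
\|F_N\|_{[r]}\ls(\|\na b\|_\infty+\|\na Q\|_\infty)\|\widetilde\psi_N\|_{[r]}+e_N\|\psi\|_{[r]}.
\end{equation}
\end{lemma}
\begin{proof}
By the Fourier supports, $P_N(g^<\psi)=P_N(g^<\widetilde\psi_N)$. Therefore
\begin{align*}
F_N={}&[P_N,b^<]\cdot\na\widetilde\psi_N+\tfrac12P_N\big((\dv b^<)\widetilde\psi_N\big)+\tfrac i\hb[P_N,Q^<]\widetilde\psi_N\\
&+P_N\big(\dv(b^>\psi)-\tfrac12(\dv b^>)\psi+\tfrac i\hb Q^>\psi\big).
\end{align*}
If $k_N$ is the convolution kernel of $P_N$, then $|[P_N,g]h|\le\|\na g\|_\infty(|x||k_N|)*|h|$. So $\|[P_N,g]h\|_{[r]}\ls N^{-1}\|\na g\|_\infty\|h\|_{[r]}$ by \eqref{loc}. We conclude using $\|\na\widetilde\psi_N\|_{[r]}\ls N\|\widetilde\psi_N\|_{[r]}$ and $\hb N\ge1$.
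\end{proof}

The function $\psi_N$ is smooth in space and locally Lipschitz in time with values in every $H^k$. This justifies the energy identities below. The pieces $\psi_M$ with $M\le1/\hb$ are always bounded by $\|\psi\|_2$.

\begin{lemma}\label{glob}
Let $\psi$ be as in (a), (b) or (c), and suppose that
\[
\|\na b\|_\infty+\|\na Q\|_\infty+\sup_{N\in\DD}(\hb N)^\sigma e_N\le m(t).
\]
Then $\|\psi(t_2)\|_{B^\sigma_J}\le\exp\big(C\int_{t_1}^{t_2}m\big)\|\psi(t_1)\|_{B^\sigma_J}$ for $t_1<t_2$, uniformly in $J\ge1$.
\end{lemma}
\begin{proof}
Lemma \ref{LP} with $r=\infty$ gives
\[
\tfrac d{dt}\|\psi_N\|_2\ls m(t)\big(\|\widetilde\psi_N\|_2+(\hb N)^{-\sigma}\|\psi\|_2\big).
\]
Integrate, multiply by $\min(\hb N,J)^\sigma$, take the supremum over $N$, and apply Gr\"onwall's inequality.
\end{proof}

\section{Dispersive estimates for the propagator}\label{S4}
\subsection{The case $a<3/2$}\label{S4.1}
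\begin{proposition}\label{P1}
Let $0<a<3/2$ and $\varrho\in\CY$. Then
\begin{align}
\|U_V(t)u_0\|_{B^\sigma}&\le C_T\|\jb p^\sigma u_0\|_2&&(0\le t\le T),\label{short}\\
\|U_V(t)u_0\|_\infty&\ls(\hb t)^{-3/2}\|\jb x^\sigma u_0\|_2&&(t>0).\label{long}
\end{align}
\end{proposition}
\begin{proof}
\step{Step 1: Estimates without the phase.}
By \eqref{sig}, for $N\in\DD$ we have
\begin{equation}\label{gain}
\hb^{-1}N^{a-3}=\hb^{2-a}(\hb N)^{a-3}\le(\hb N)^{-\sigma}.
\end{equation}
So Lemma \ref{glob} applies with $m\ls1$ in case (a), which proves \eqref{short}. In case (b) it applies with $m\ls\jb t^{-a}$. There \eqref{MDFM} shows that
\[
\|\psi_N(t_1)\|_2=\Big\|\Big(\chi\big(\tfrac x{\hb N}\big)-\chi\big(\tfrac{2x}{\hb N}\big)\Big)\CU(t_1)^*u(t_1)\Big\|_2.
\]
Since $\CU(t_1)^*u(t_1)\to u_0$ in $L^2$ as $t_1\to0$, we may let $t_1\to0$ and then $J\to\infty$. We obtain
\begin{equation}\label{start}
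\|\CT(t)^*u(t)\|_{B^\sigma}\ls\|\jb x^\sigma u_0\|_2
\end{equation}
for all $t>0$ if $a>1$, and for $t\le1$ if $a\le1$. By \eqref{Bern}, this proves \eqref{long} in these cases.

From now on, let $a\le1$ and $t\ge1$, and let $\psi$ be as in (c). It remains to show that $\|\psi(t)\|_\infty\ls\hb^{-3/2}\|\psi(1)\|_{B^\sigma}$. By \eqref{coef},
\begin{equation}\label{eN}
e_N\ls\min\{t^{-1-a}\ell^2,\,N^{-2}t^{-(1+a)/2}\}+\hb^{-1}t^{-a}\max(N,\sqrt t)^{a-3}.
\end{equation}
By \eqref{gain} and Lemma \ref{glob}, $\|\psi(t)\|_{B^\sigma}$ is therefore locally bounded in $t$.

\step{Step 2: Energy estimate on shrinking balls.}
Set
\[
s(t)=t^{a/4-1},\qquad r_N(t)=N^{-1}+\hb Ns(t).
\]
Fix $N\in\DD$ and $t_2>1$. Let $\dot z=b^<(t,z)$ with $z(t_2)$ arbitrary, and put
\[
\omega(t,q)=\big\langle(q-z(t))/r_N(t)\big\rangle^{-2}.
\]
We have $\|\omega g\|_2\ls\|g\|_{[r_N]}$, $|\na\omega|\le\omega/r_N$ and $|q-z||\na\omega|\le2\omega$. Since $r_N$ decreases, it follows that
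\[
(\pl_t+b^<\cdot\na)\omega\le\big(b^<(q)-b^<(z)\big)\cdot\na\omega\ls\|\na b\|_\infty\,\omega.
\]
Equation \eqref{EN} gives
\begin{align*}
\frac d{dt}\|\omega\psi_N\|_2^2={}&\int\big(\pl_t\omega^2+\dv(b^<\omega^2)\big)|\psi_N|^2\\
&+\frac\hb{t^2}\int\na\omega^2\cdot\operatorname{Im}(\overline{\psi_N}\na\psi_N)-2\operatorname{Re}\int\omega^2\overline{\psi_N}F_N.
\end{align*}
We use $\|\na\psi_N\|_{[r_N]}\ls N\|\psi_N\|_{[r_N]}$ and $\hb N/(t^2r_N)\le t^{-1-a/4}$. Together with \eqref{FN} and \eqref{coef}, this yields
\[
\frac d{dt}\|\omega\psi_N\|_2\ls t^{-1-a/4}\|\widetilde\psi_N\|_{[r_N]}+e_N\|\psi\|_{[r_N]}.
\]
Integrating, and taking the supremum over $z(t_2)$, we obtain
\begin{equation}\label{locE}
\|\psi_N(t_2)\|_{[r_N(t_2)]}\ls\|\psi_N(1)\|_2+\int_1^{t_2}\Big(t^{-1-a/4}\|\widetilde\psi_N\|_{[r_N]}+e_N\|\psi\|_{[r_N]}\Big)dt.
\end{equation}

\step{Step 3: Summation over frequencies.}
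Define
\[
\mathcal E(t):=\hb^{-3/2}\|\psi\|_2+\sum_{N\in\DD}N^{3/2}\|\psi_N(t)\|_{[r_N(t)]}\ls\hb^{-3/2}\|\psi(t)\|_{B^\sigma}.
\]
It is locally bounded by Step 1. By \eqref{loc}, we have $\|\psi\|_\infty\ls\mathcal E$. Using \eqref{loc} again,
\[
N^{3/2}\|\psi\|_{[r_N]}\ls\min\{\hb N,Nr_N\}^{3/2}\mathcal E\ls(1+\nu_N)\mathcal E,\qquad\nu_N:=(\hb N)^{3/2}\min(1,sN)^{3/2}.
\]
Since $r_M\sim r_N$ when $M\sim N$, summing \eqref{locE} gives
\[
\mathcal E(t_2)\ls\mathcal E(1)+\int_1^{t_2}\Big(t^{-1-a/4}+\sum_{N\in\DD}e_N(1+\nu_N)\Big)\mathcal E(t)\,dt.
\]
We estimate the sum by \eqref{eN}. Using $1\le\hb^{-1}\le N$, and splitting the first part at $N=t$ and the second at $N=\sqrt t$, we get
\[
\sum_Ne_N\ls t^{-1-a}\ell^3+t^{-a}\sum_NN\max(N,\sqrt t)^{a-3}\ls t^{-1-a/2}.
\]
Using $\hb\le1$ and splitting at $N=1/s$, we get
\begin{align*}
\sum_Ne_N\nu_N&\ls\sum_N\big(t^{-(1+a)/2}N^{-1/2}+t^{-a}N^{a-3/2}\big)\min(1,sN)^{3/2}\\
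&\ls t^{-(1+a)/2}s^{1/2}+t^{-a}s^{3/2-a}\ls t^{-1-3a/8}+t^{-5/4}.
\end{align*}
All these terms are integrable. Gr\"onwall's inequality gives $\|\psi(t)\|_\infty\ls\mathcal E(t)\ls\mathcal E(1)$. Since $\phi(1)=0$, \eqref{start} completes the proof.
\end{proof}

\subsection{The case $3/2\le a<2$}
\begin{proposition}\label{P2}
Let $3/2\le a<2$ and $\varrho\in\CY$. Then, for all $t\ge0$,
\[
\|U_V(t)u_0\|_\infty\ls(\hb\jb t)^{-3/2}\CN,\qquad\CN:=\|\jb x^\sigma u_0\|_2+\|\jb p^\sigma u_0\|_2.
\]
\end{proposition}
\begin{proof}
Let $\psi(\tau)=\CT(\tau)^*u(\tau-1)$ for $\tau\ge1$. It solves \eqref{E} with $\kappa=\tau^{-2}$, $b=0$ and $Q(\tau,q)=V(\tau-1,\tau q)$. By the proof of Lemma \ref{pot}, $Q$ obeys the bounds stated for $W$ in \eqref{potb}. By \eqref{Bern}, it suffices to prove that $\|\psi(\tau)\|_{B^\sigma}\ls\CN$. We write $K=\hb N\ge2$.

\step{Step 1: The initial value and first moments.}
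Up to a constant factor, $\psi(1)=e^{-i|x|^2/(2\hb)}u_0$. Let $u_1=\chi(x/K)\chi(p/K)u_0$. Then $\|u_0-u_1\|_2\ls K^{-\sigma}\CN$ and
\[
\|(p-x)^2u_1\|_2\ls\|\jb p^2u_1\|_2+\|\jb x^2u_1\|_2\ls K^{2-\sigma}\CN.
\]
Hence $\|\psi_N(1)\|_2\ls K^{-\sigma}\CN$. Next, we have $\frac d{d\tau}\|p\psi\|_2\le\|\na Q\|_\infty\|\psi\|_2$ and $\frac d{d\tau}\|q\psi\|_2\le\tau^{-2}\|p\psi\|_2$. So $\|\jb q\psi(\tau)\|_2\ls\CN$ for all $\tau$.

Convolution with a Schwartz kernel at scale $1/N\le1$ is uniformly bounded on $\jb q^{\pm1}L^2$. The formula for $F_N$ in Lemma \ref{LP} therefore gives $F_N=F'+F''$, with $F''=\frac i\hb P_N(Q^>\psi)$ and
\[
\|F'\|_2\ls R\tau^{-a}\|\widetilde\psi_N\|_2,\qquad\|\jb qF''\|_2\ls\tau^{-a}K^{a-3}\CN.
\]

\step{Step 2: Local smoothing.}
Put $Y=\|\jb q^{-1}\psi_N\|_2$ and
\begin{align*}
X_N&:=\sup_\tau\|\psi_N\|_2+K^{1/2}\Big(\int_1^\infty\tau^{-2}Y^2d\tau\Big)^{1/2}<\infty,\\
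I&:=\int_1^\infty\Big(\|\psi_N\|_2\|F'\|_2+\min\big\{\|\psi_N\|_2\|F''\|_2,\,Y\|\jb qF''\|_2\big\}\Big)d\tau.
\end{align*}
The $L^2$ identity for \eqref{EN} gives $\sup_\tau\|\psi_N\|_2^2\le\|\psi_N(1)\|_2^2+2I$. Let $h_j=\arctan q_j$ and $A=\frac12\sum_j(h_jp_j+p_jh_j)$. Then
\[
\tfrac i\hb\big[\tfrac12p^2,A\big]=\sum_j\big(p_jh_j'p_j-\tfrac{\hb^2}4h_j'''\big),\qquad\tfrac i\hb[Q^<,A]=-\sum_jh_j\pl_jQ^<,\qquad h_j'\ge\jb q^{-2}.
\]
Frequency localization gives $\|A\psi_N\|_2\ls K\|\psi_N\|_2$ and $\|\jb q^{-1}A\psi_N\|_2\ls KY\ls\|\jb q^{-1}p\psi_N\|_2$. Integrating $\frac d{d\tau}\langle\psi_N,A\psi_N\rangle$, we find that
\[
K^2\int_1^\infty\tau^{-2}Y^2d\tau\ls K\sup_\tau\|\psi_N\|_2^2+KI.
\]
Therefore $X_N^2\ls\|\psi_N(1)\|_2^2+I$.

\step{Step 3: Conclusion.}
In $I$, we use the first entry of the minimum for $\tau\ge K$ and the second for $\tau\le K$. This gives
\[
I\ls X_N\Big\{R\sup_\tau\|\widetilde\psi_N\|_2+K^{a-3}\CN\Big(K^{1-a}+K^{-1/2}\Big(\int_1^K\tau^{2-2a}d\tau\Big)^{1/2}\Big)\Big\}.
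\]
Since $a\ge3/2$, the last term in the braces is $O(K^{a-7/2}\log K)\,\CN$. By \eqref{sig},
\[
X_N\ls K^{-\sigma}\CN+R\sup_\tau\|\widetilde\psi_N\|_2.
\]
Hence $\sup_\tau\|\psi\|_{B^\sigma_J}\ls\CN+R\sup_\tau\|\psi\|_{B^\sigma_J}$. We absorb the last term for small $R$ and let $J\to\infty$.
\end{proof}

\section{Modified wave operators}\label{S5}
In this section $0<a\le1$. We include the classical problem as the case $\hb=0$.

\subsection{The quantum wave operator}
\begin{lemma}\label{Q}
For fixed $\hb>0$, the operator $\Omega(t)=e^{-i\phi(t)/\hb}\CT(t)^*U_V(t)$ converges strongly to an isometry as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $\psi(t)=\Omega(t)u_0$ with $\|u_0\|_2=1$. By \eqref{E} and \eqref{coef}, $\|\pl_tS_N\psi\|_2\le C_{\hb,N}t^{-1-a/2}$. So $\psi(t)$ has a weak limit $\psi_+$, and $S_N\psi(t)\to S_N\psi_+$ strongly.

An integration by parts in the kernel gives the Friedrichs bound $\|[S_N,b\cdot\na]\|_\CB\ls\|\na b\|_\infty$, uniformly in $N$. Hence $|\frac d{dt}\|S_N\psi\|_2^2|\le C_\hb t^{-1-a/2}$, and
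\[
\|\psi_+\|_2^2\ge\|S_N\psi(T)\|_2^2-C_\hb T^{-a/2}.
\]
Letting $N\to\infty$ and then $T\to\infty$, we get $\|\psi_+\|_2\ge1$. The convergence is therefore strong.
\end{proof}

\subsection{The classical wave operator}
The force is bounded and log-Lipschitz, so $(v,-\na V)$ generates a flow $\Phi_t$ of measure-preserving homeomorphisms. Along the trajectory $X(t)$ starting from $z\in\R^6$, set
\[
q=X/t,\qquad\xi=t\dot X-X,\qquad\eta=\xi-\na\phi(t,q),\qquad Z_t(z)=(q,\eta).
\]
Each $Z_t$ is again a measure-preserving homeomorphism.

\begin{lemma}\label{C}
As $t\to\infty$, $Z_t$ converges locally uniformly to a measure-preserving homeomorphism $Z_\infty$. Moreover, $g\circ Z_t^{-1}\to g\circ Z_\infty^{-1}$ in $L^2$ for every $g\in L^2(\R^6)$.
\end{lemma}
\begin{proof}
We have $\dot q=t^{-2}\xi$ and $\dot\xi=-\na W$. By \eqref{HJ},
\[
\dot q=t^{-2}\eta+b,\qquad\dot\eta=-(\na b)\eta-\na Q.
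\]
Thus $|\dot q|+|\dot\eta|\ls t^{-1-a/2}\jb\eta$. So $Z_t$ converges locally uniformly, and $\jb{Z_t(z)}\sim\jb z$ uniformly in $t$. Passing to the limit in $\int\varphi\circ Z_t=\int\varphi$ for $\varphi\in C_c$, we see that $Z_\infty$ preserves measure. Its image is closed and has full measure, so it is onto.

Suppose that two trajectories have the same limit, and denote their differences by $\delta$. Since $\delta q$ vanishes at infinity and $|\delta\dot q|\le t^{-2}|\delta\eta|+\|\na b\|_\infty|\delta q|$, we have $|\delta q|=O(1/t)$. Hence $|\delta\xi|\le|\delta\eta|+\|\na^2\phi\|_\infty|\delta q|\to0$. Let $D(t)=\sup_{\tau\ge t}|\delta\xi(\tau)|$. Then $|\delta q(t)|\le D(t)/t$, and Lemma \ref{pot} gives
\[
D(t)\ls\int_t^\infty\tau^{-a}\mu\big(D(\tau)/\tau\big)d\tau\ls\int_t^\infty\tau^{-1-a}\log(e+\tau)\,\mu(D(\tau))\,d\tau.
\]
By Osgood's lemma, $D=0$, so the trajectories coincide. Being a proper continuous bijection, $Z_\infty$ is a homeomorphism.

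Finally, $\int g\,\varphi\circ Z_t\to\int g\,\varphi\circ Z_\infty$ for $\varphi\in C_c$. This gives weak convergence, and the norms are equal.
\end{proof}

\subsection{Continuity with respect to $\hb$ and the potential}
For $\hb>0$, let $\mathbf U(t)$ and $\mathbf W(t)$ be the operators on $L^2(\R^6)$ that send $\Wig[A]$ to $\Wig[U_V(t)AU_V(t)^*]$ and to $\Wig[\Omega(t)A\Omega(t)^*]$. For $\hb=0$, set $\mathbf U(t)g=g\circ\Phi_t^{-1}$ and $\mathbf W(t)g=g\circ Z_t^{-1}$. By Lemmas \ref{Q} and \ref{C}, in both cases $\mathbf W(t)$ converges strongly to an \emph{isometry} $\mathbf W(\infty)$.

We use the partial Fourier transform $\check g(q,y)=\int e^{iy\cdot\eta}g(q,\eta)d\eta$. For $g=\Wig[A]$, it equals $(2\pi\hb)^3A(q+\frac{\hb y}2,q-\frac{\hb y}2)$. For $\hb\in[0,1]$, put
\[
\delta_\hb h=\int_{-1/2}^{1/2}y\cdot\na h(q+\lambda\hb y)\,d\lambda,\qquad\overline h=\tfrac12\big(h(q+\tfrac{\hb y}2)+h(q-\tfrac{\hb y}2)\big).
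\]
If $A(t)$ evolves by conjugation with the propagator of \eqref{E}, then the transform $G$ of $\Wig[A]$ satisfies
\begin{equation}\label{G}
\pl_tG-i\kappa\na_q\cdot\na_yG+\overline b\cdot\na_qG+\delta_\hb b\cdot\na_yG+\overline{\dv b}\,G+i(\delta_\hb Q)G=0.
\end{equation}
At $\hb=0$, this is the transform of the Liouville equation of $\frac\kappa2|\eta|^2+b\cdot\eta+Q$. So $\mathbf U$ and $\mathbf W$ are governed by \eqref{G}, with the coefficients of (a) and (c), for all $\hb\in[0,1]$. The spatial operator in \eqref{G} is skew-symmetric. It maps a Schwartz function $\varphi$ to a function of $L^2$ norm at most $C_\varphi(\kappa+\|b\|_{W^{1,\infty}}+\|\na Q\|_\infty)$. Hence, uniformly in $\hb\in[0,1]$ and $\varrho\in\CY$,
\begin{equation}\label{equi}
\begin{aligned}
|\langle\mathbf U(t)g-\mathbf U(t')g,\varphi\rangle|&\le C_\varphi\|g\|_2|t-t'|,\\
|\langle\mathbf W(t)g-\mathbf W(t')g,\varphi\rangle|&\le C_\varphi\|g\|_2|t^{-a/2}-t'^{-a/2}|.
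\end{aligned}
\end{equation}

Let $\mathbf M_h$ be the unitary operator that multiplies $\check g$ by $e^{i\delta_\hb h}$. For $\hb>0$ it represents $A\mapsto e^{ih/\hb}Ae^{-ih/\hb}$, and for $\hb=0$ it is $g\mapsto g(q,\eta-\na h)$. By dominated convergence, $\mathbf M_h$ and its inverse are strongly continuous under convergence of $\hb$ and locally uniform convergence of $\na h$. For every $\hb\in[0,1]$,
\begin{equation}\label{WU}
\mathbf W(t)=\mathbf M_{\phi(t)}^{-1}\mathbf T(t)\mathbf U(t),\qquad\mathbf T(t)g(q,\xi):=g(tq,q+\xi/t).
\end{equation}

\begin{proposition}\label{stab}
Let $\hb_n\to\hb$ in $[0,1]$. Let $\varrho_n,\varrho\in\CY$ satisfy $\varrho_n(t)\wk\varrho(t)$ in $L^2$ for each $t$, and let $g_n\wk g$ in $L^2(\R^6)$. Then $\mathbf U_n(t)g_n\wk\mathbf U(t)g$ for each $t\ge0$, and
\begin{equation}\label{conv}
\mathbf W_n(t_n)g_n\wk\mathbf W(t)g\qquad\text{whenever }t_n\to t\text{ in }[1,\infty].
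\end{equation}
If $g_n\to g$ strongly, then \eqref{conv} holds strongly.
\end{proposition}
\begin{proof}
For each $t$, the functions $V_n(t)$ and $\na V_n(t)$ converge boundedly and locally uniformly. By \eqref{equi}, a subsequence of $\mathbf U_n(t)g_n$ converges weakly for all $t$. The limit lies in $L^\infty_tL^2$, and its transform solves \eqref{G} with $(\kappa,b,Q)=(1,0,V)$.

Such a solution is determined by its datum. For $\hb>0$, this holds because $\delta_\hb V$ is bounded. For $\hb=0$, we use \cite[Theorem II.2]{DL}: a transport equation whose vector field is divergence-free, lies in $L^1_tH^1_{\rm loc}$ and grows at most linearly has at most one weak solution in $L^\infty_tL^2$ with a given datum. It applies by Lemma \ref{pot}. This proves the first claim.

By Lemma \ref{phase} and the Arzel\`a--Ascoli theorem, $\phi_n$ and $\na\phi_n$ converge locally uniformly in $(t,q)$ along subsequences. Each limit solves \eqref{HJ}. It equals $\phi$, since the difference of two such solutions solves a homogeneous transport equation with a Lipschitz field. Now \eqref{WU} gives \eqref{conv} for constant finite $t_n$, and \eqref{equi} gives the general case.

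If $g_n\to g$ strongly, then $\|\mathbf W_n(t_n)g_n\|_2=\|g_n\|_2\to\|g\|_2=\|\mathbf W(t)g\|_2$. So the convergence is strong.
\end{proof}

\subsection{The Dollard correction}
Define $\Omega_D(t)=e^{i\Theta(t,p)/\hb}\CU(t)^*U_V(t)$. Let $\mathbf W_D(t)$ be the corresponding operator on $L^2(\R^6)$; for $\hb=0$ it sends $g$ to $(\mathbf U(t)g)(x+tv+\na\Theta,v)$.

\begin{lemma}\label{Dol}
Let $1/2<a\le1$. Then $\Omega_D(t)$ for $\hb>0$, and $\mathbf W_D(t)$ for $\hb\in[0,1]$, converge strongly to isometries. Proposition \ref{stab} holds with $\mathbf W_D$ in place of $\mathbf W$.
\end{lemma}
\begin{proof}
Let $\theta=\Theta+\phi$, $\mathbf Sg=g(q-\eta/t,\eta)$ and $\mathbf Rg(x,v)=g(v,-x)$. By \eqref{MDFM} for $\hb>0$, and by substitution for $\hb=0$,
\begin{align*}
\Omega_D&=\mathcal F_\hb^{-1}e^{i\theta/\hb}E\,\Omega,&E&:=e^{-i\phi/\hb}e^{-ip^2/(2\hb t)}e^{i\phi/\hb},\\
\mathbf W_D&=\mathbf R\,\mathbf M_\theta\,\mathbf E\,\mathbf W,&\mathbf E&:=\mathbf M_\phi^{-1}\mathbf S\,\mathbf M_\phi.
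\end{align*}
Since $\pl_t\theta=Q-|\na\phi|^2/(2t^2)$, Lemma \ref{phase} gives $\|\pl_t\theta\|_{W^{1,\infty}}\ls t^{-1-a/2}+t^{-2a}\ell^4$. This is integrable, so $\theta(t)$ converges in $W^{1,\infty}$, uniformly in $\varrho$. For Schwartz functions $u$ and $\varphi$,
\begin{align*}
\|(E-1)u\|_2&\le(2\hb t)^{-1}\|p^2(e^{i\phi/\hb}u)\|_2\le C_{\hb,u}\,t^{1-2a}\ell^4,\\
\|(\mathbf E-1)\varphi\|_2&\ls t^{-1}\|\na_q\cdot\na_y(e^{i\delta_\hb\phi}\check\varphi)\|_2\le C_\varphi\,t^{1-2a}\ell^4.
\end{align*}
Thus $E$ and $\mathbf E$ tend strongly to the identity, the latter uniformly in $\hb$ and $\varrho$. This proves the first claim.

In the setting of Proposition \ref{stab}, it follows that the unitary operators $\mathbf R\mathbf M_{\theta_n(t_n)}\mathbf E_n(t_n)$ converge strongly to their unitary counterpart at time $t$, whether $t$ is finite or not. Their adjoints then converge strongly too, and the second claim follows.
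\end{proof}

\section{Proof of the main results}\label{S6}
\subsection{Proof of Theorem \ref{T1}}
\step{Step 1: A priori estimate.}
For $\varrho\in\CY$ and $V=w*\varrho$, let $\mathcal P[\varrho](t)=\rho^\hb(U_V(t)\gamma_0U_V(t)^*)$. This is continuous in $t$ with values in $L^1$, and $\|\mathcal P[\varrho](t)\|_1\le\|\gamma_0\|_{\FS^1_\hb}$.

Suppose that $a<3/2$. Take $\Lambda=\jb p^\sigma$ for $t\le1$ and $\Lambda=\jb x^\sigma$ for $t\ge1$. We apply \eqref{dens} with $A=U_V(t)\Lambda^{-1}$ and $B=\Lambda\gamma_0\Lambda$, and use Proposition \ref{P1} and \eqref{Bern}.

Suppose that $a\ge3/2$. Then $\gamma_0\ge0$, so $\|\Lambda\gamma_0^{1/2}\|_\CB^2=\|\Lambda\gamma_0\Lambda\|_\CB$ for both weights. We take $A=U_V(t)\gamma_0^{1/2}$ and $B=1$, and use Proposition \ref{P2}. In both cases,
\begin{equation}\label{apr}
\|\mathcal P[\varrho](t)\|_1+\jb t^3\|\mathcal P[\varrho](t)\|_\infty\le C\|\gamma_0\|_{\CZ}.
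\end{equation}
With $\varepsilon_0=R/C$, the map $\mathcal P$ sends $\CY\cap C([0,\infty);L^1)$ into itself. This set is closed under locally uniform convergence in $L^1$.

\step{Step 2: Existence and uniqueness.}
Here the constants may depend on $\hb$ and $T$. Let $\varrho_1,\varrho_2$ be real and bounded in $L^1\cap L^\infty$ on $[0,T]$, and let $V_j=w*\varrho_j$. Choose $3/2<r<3/a$, so that $w\in L^r+L^\infty$. The pair $(4r/3,2r')$ is admissible. Since $V_j$ is bounded, the Strichartz estimates \cite{Cz} and Duhamel's formula give
\[
\|U_{V_j}(\cdot,t)g\|_{L^{4r/3}(0,T;L^{2r'})}\le C\|g\|_2\qquad(0\le t\le T).
\]
We have
\[
\langle g,(U_{V_1}(t)-U_{V_2}(t))u\rangle=\frac1{i\hb}\int_0^t\langle U_{V_1}(\tau,t)g,(V_1-V_2)U_{V_2}(\tau)u\rangle\,d\tau.
\]
Let $1/\nu=1-3/(2r)>0$. By the inequalities of Young and H\"older,
\[
\|\mathcal P[\varrho_1](t)-\mathcal P[\varrho_2](t)\|_1\le2\|\gamma_0\|_{\FS^1_\hb}\|U_{V_1}(t)-U_{V_2}(t)\|_\CB\le C\|\varrho_1-\varrho_2\|_{L^\nu(0,t;L^1)}.
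\]
Hence the Picard iterates of $\mathcal P$ converge on every $[0,T]$ to a fixed point. It defines a global solution, and \eqref{apr} gives \eqref{main}. The same inequality and Gr\"onwall's lemma give uniqueness among all solutions.\qed

\subsection{Compactness of the densities}
From now on $a\le1$. Note that $\|\Wig[\gamma_0]\|_2^2\le\|\gamma_0\|_{\FS^1_\hb}\|\gamma_0\|_\CB\le\varepsilon_0^2$.

\begin{lemma}\label{comp}
Let $\gamma$ be a solution given by Theorem \ref{T1}. For $0\le t\le T$ and $L\ge1$,
\begin{equation}\label{tail}
\Big\|\rho^\hb(\gamma(t))-\int\chi(v/L)\Wig[\gamma(t)]\,dv\Big\|_\infty\le C_TL^{3/2-\sigma}.
\end{equation}
Every sequence of such solutions, with arbitrary $\hb_n\in(0,1]$, has a subsequence whose densities converge weakly in $L^2$, at each time, to some $\varrho\in\CY$.
\end{lemma}
\begin{proof}
Take $A=U_V(t)\jb p^{-\sigma}$ in \eqref{dens}. By \eqref{short} and \eqref{Bern},
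\[
\|k_x\|_2\le C_T\hb^{-3/2},\qquad\|k_{x+\hb y}-k_x\|_2\le C_T\hb^{-3/2}|y|^{\sigma-3/2}.
\]
So the transform $G$ of $\Wig[\gamma(t)]$ satisfies $|G(x,y)-G(x,0)|\le C_T|y|^{\sigma-3/2}$, and $G(\cdot,0)$ is the density. The integral in \eqref{tail} equals $\int L^3k(Ly)G(x,y)dy$ for a fixed Schwartz function $k$ with $\int k=1$. This proves \eqref{tail}.

By \eqref{tail} and \eqref{equi}, the functions $t\mapsto\int g\,\rho^{\hb_n}(\gamma_n(t))$ are equicontinuous for each $g\in C_c^\infty$. The Arzel\`a--Ascoli theorem gives the subsequence, and the bounds defining $\CY$ pass to weak limits.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We have $\Gamma(t)=\Omega(t)\gamma_0\Omega(t)^*$. Part (1) follows from Lemma \ref{Q}, by approximating $\gamma_0$ in $\FS^1$ by operators of finite rank. Part (2) is \eqref{equi} with $t'=\infty$.

Suppose that (3) fails. Then there are $\hb_n$ and $t_n\to\infty$ such that $g_n=\Wig[\gamma_0^{\hb_n}]$ satisfies
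\[
\|\mathbf W_n(t_n)g_n-\mathbf W_n(\infty)g_n\|_2\ge c>0.
\]
After extraction, $\hb_n$ converges in $[0,1]$, $g_n\to g$ strongly, and the densities converge as in Lemma \ref{comp}. By Proposition \ref{stab}, both terms tend to $\mathbf W(\infty)g$, which is a contradiction. For $\Gamma_D$, use Lemma \ref{Dol} in the same way.\qed

\subsection{Proof of Theorem \ref{T3}}
\step{Step 1: Bounds on $f_0$.}
Let $e_z(x')=(\pi\hb)^{-3/4}e^{-|x'-x|^2/(2\hb)+iv\cdot x'/\hb}$ for $z=(x,v)$. The Husimi function $\langle e_z,\gamma_0^\hb e_z\rangle$ is the convolution of $\Wig[\gamma_0^\hb]$ with $(\pi\hb)^{-3}e^{-|z|^2/\hb}$. So it converges weakly to $f_0$ along $\hb_n$. Its $L^1$ norm is at most $\|\gamma_0^\hb\|_{\FS^1_\hb}$, and its modulus is at most $\varepsilon_0\|\jb p^{-\sigma}e_z\|_2^2\ls\jb v^{-2\sigma}$. Therefore $f_0\in L^1$ and $|f_0|\ls\jb v^{-2\sigma}$.

\step{Step 2: Existence.}
Take a subsequence and a limit $\varrho$ as in Lemma \ref{comp}. By Proposition \ref{stab}, $\Wig[\gamma^{\hb_n}(t)]\wk f(t):=f_0\circ\Phi_t^{-1}$, where $\Phi_t$ is the flow for $V=w*\varrho$. Passing to the limit in \eqref{tail} and then letting $L\to\infty$, we get $\varrho=\int f\,dv$. The force is bounded, so $|f(t)|\le C_T\jb v^{-2\sigma}$ on $[0,T]$. As $2\sigma>3$, $f$ is a Lagrangian solution. Its decay follows from \eqref{main}.

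\step{Step 3: Uniqueness.}
Let $f_1,f_2$ be Lagrangian solutions with datum $f_0$, potentials $V_j$ and trajectories $X_j(t,z)$. Set
\[
D(t)=\int\big(|X_1-X_2|+|\dot X_1-\dot X_2|\big)|f_0|\,dz,
\]
which is finite because the forces are bounded. On $[0,T]$, we have $|\na V_1(X_1)-\na V_1(X_2)|\le C_T\mu(|X_1-X_2|)$. With $\varrho^*=\int|f_2|dv$, \eqref{ll} gives
\begin{align*}
\int|\na V_1-\na V_2|(X_2)\,|f_0|\,dz&\le\iint|\na w(x-X_1(z))-\na w(x-X_2(z))|\,\varrho^*(x)\,|f_0(z)|\,dx\,dz\\
&\le C_T\int\mu(|X_1-X_2|)\,|f_0|\,dz.
\end{align*}
By Jensen's inequality, $D(t)\le C_T\int_0^t\mu(D)$. Osgood's lemma gives $D=0$, and so $f_1=f_2$. In particular, the whole sequence converges in Step 2.

\step{Step 4: The profiles.}
Let $g_n=\Wig[\gamma_0^{\hb_n}]$. We have $F(t)=\mathbf W(t)f_0$, which converges to $F_+:=\mathbf W(\infty)f_0$ by Lemma \ref{C}. Proposition \ref{stab} with $t_n=\infty$ gives $\Wig[\Gamma_+^{\hb_n}]\wk F_+$.

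Suppose now that $g_n\to f_0$ strongly. Whenever $t_n\to t$ in $[1,\infty]$, Proposition \ref{stab} shows that both $\mathbf W_n(t_n)g_n$ and $\mathbf W(t_n)f_0$ tend strongly to $\mathbf W(t)f_0$. Since $[1,\infty]$ is compact, the convergence is uniform in $t\in[1,\infty]$. Lemma \ref{Dol} gives the same conclusions for the Dollard profiles.\qed

\end{document}
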